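\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\iv}{^{-1}}
\newcommand{\Ar}{\mathop{\rm Area}\nolimits}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\Out}{\mathop{\rm Out}\nolimits}
\newcommand{\prf}{{\bf Proof.}\ }
\newcommand{\fin}{\hfill$\Box$\vspace{1.5ex}}

\newtheorem{thm}{\quad Theorem}
\newtheorem{lm}{\quad Lemma}
\newtheorem{cy}{\quad Corollary}

\title{Dehn Functions of Cyclic Extensions\\ of Thompson's Group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a cyclic extension $F\rtimes\Z$ of Thompson's group $F$ has
quadratic Dehn function only if it is virtually $F\times\Z$. In all other
cases the Dehn function lies between $n^3$ and $n^4$. It is exactly cubic
whenever just one of the two germs of the automorphism has infinite order, and
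it is exactly quartic for an explicit automorphism.
\end{abstract}

Call a homeomorphism of the line or the half-line {\em dyadic\/} if it is
increasing and piecewise linear, preserves the dyadic rationals, has a discrete
set of dyadic breakpoints, and has only powers of $2$ as slopes. Thompson's
group $F$ is the group of dyadic homeomorphisms of $\R$ that are integer
translations near $-\infty$ and near $+\infty$. Thompson's group $T$ is the
analogous group of homeomorphisms of $\R/\Z$; see~\cite{CFP}. We write $x$ for
the translation $\xi\mapsto\xi+1$. The following published results will be used.

\begin{enumerate}

\item The group $F$ is finitely presented, and its Dehn function is quadratic
(Guba~\cite{Gu}).

\item Let $A$ be the group of dyadic homeomorphisms $g$ of $\R$ with
$g(\xi+1)=g(\xi)+1$ for all large $|\xi|$. Conjugation identifies $A$ with a
subgroup of index $2$ in $\Aut F$. Each $g\in A$ induces two elements
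$g_-,g_+\in T$, its {\em germs\/} at $-\infty$ and $+\infty$, and this gives an
isomorphism $A/F\cong T\times T$ (Brin~\cite{Br}).

\item Every element of $T$ has a periodic point (Ghys and Sergiescu~\cite{GS}).

\item The word length of an element of $F$ is comparable, up to constant
factors, to the number of carets in its reduced tree pair diagram (Burillo,
Cleary and Stein~\cite{BCS}).

\end{enumerate}

Fix a finite presentation of a group $G$. The {\em area\/} of a word that
represents $1$ is the least number of cells in a van Kampen diagram for it. The
{\em Dehn function\/} $\delta_G(n)$ is the greatest area of such a word of
length at most $n$. We write $p\preceq q$ if $p(n)\le Cq(Cn)+Cn$ for some $C$,
and $p\sim q$ if $p\preceq q\preceq p$. Up to $\sim$, the Dehn function depends
only on the quasi-isometry class of $G$~\cite{Al}.

Migliorini~\cite{Mi} extended Guba's theorem to $T$. The third Thompson group
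$V$ is also conjectured to have quadratic Dehn function (see~\cite{We}), and
Lorrain~\cite{Lo} proved the bound $n^6$ for it. That conjecture is the main
open problem in this direction. We do not settle it. The result of this paper
is more modest: it describes what becomes of Guba's theorem under extensions
by~$\Z$.

This question has been studied for several other groups with Dehn function at
most quadratic. Cyclic extensions of free groups always satisfy a quadratic
isoperimetric inequality (Bridson and Groves~\cite{BGr}). For free abelian
groups (Bridson and Gersten~\cite{BGe}) and for products of two free groups
(Pueschel and Riley~\cite{PR}) the answer depends on the growth of the
automorphism, and linear growth gives at most a cubic Dehn function. For $F$,
the closest earlier work known to us is that of Burillo and Cleary~\cite{BC},
who showed that $F$ is at least quadratically distorted in $\Aut F$.

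For $\phi\in\Aut F$, let $e(\phi)\in\{0,1,2\}$ be the number of germs of
$\phi^2$ that have infinite order. Thus $e(\phi)=0$ if and only if $\phi$ has
finite order in $\Out F$.

\begin{thm}
\label{main}
Let $\phi\in\Aut F$ and $G=F\rtimes_\phi\Z$.

a) If $e(\phi)=0$, then $\delta_G(n)\sim n^2$.

b) If $e(\phi)=1$, then $\delta_G(n)\sim n^3$.

c) If $e(\phi)=2$, then $n^3\preceq\delta_G(n)\preceq n^4$. There is an
explicit $\phi$ for which $\delta_G(n)\sim n^4$.
\end{thm}

Up to powers and inner automorphisms, every automorphism of $F$ grows at most
linearly (Lemma~\ref{lin}). So, in contrast with the cases just mentioned,
growth does not determine the answer for $F$.

\begin{cy}
If $\phi$ has infinite order in $\Out F$, then $F\rtimes_\phi\Z$ is not
quasi-isometric to $F$, to $T$, or to $F\times\Z$. The cyclic extensions of $F$
fall into at least three quasi-isometry classes.
\end{cy}

The paper is organized as follows. Section~\ref{Stand} fixes notation and
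normalizes the automorphism. Section~\ref{Corr} proves the general bounds $n^3$
and $n^4$. The next three sections prove the upper bound in b), which is the
hardest part. In Section~\ref{Restr} we restrict a word to the part of the line
that lies to the right of a marked point. In Section~\ref{Cut} we show that a
word and its restriction can be compared at quadratic cost, provided the stable
letter never acts to the left of that point. In Section~\ref{Strips} we move
the marked point from left to right in $O(n)$ such steps. Section~\ref{Sign}
contains the quartic example.

\section{Standard Intervals}
\label{Stand}

Maps are composed from right to left, and words are read in the same direction.
So the word $s_n\cdots s_1$ passes through the elements $g_k=s_k\cdots s_1$,
and an edge labelled $s$ leads from $g$ to $sg$.

A {\em standard interval\/} is an interval $[i2^{-m},(i+1)2^{-m}]$ with
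$i\in\Z$, $m\ge0$. Two standard intervals are nested or have disjoint
interiors. A map is {\em rigid\/} on a standard interval if it takes this
interval affinely onto a standard interval. Every element of $A$ is rigid on
all sufficiently short standard intervals.

For $g\in F$, let $N(g)$ be the number of standard intervals on which $g$ is
not rigid. It is finite. If $h$ is rigid on $I$ and $g$ is rigid on $h(I)$,
then $gh$ is rigid on $I$. Hence $N(gh)\le N(g)+N(h)$, and so
\begin{equation}
\label{N}
N(g)=O(|g|),
\end{equation}
where $|g|$ is the word length in $F$.

Replacing $\phi$ by a nonzero power replaces $G$ by a subgroup of finite index.
Composing $\phi$ with an inner automorphism does not change $G$. If
$e(\phi)=0$, then $G$ is therefore virtually $F\times\Z$, and part a) follows
from Guba's theorem. From now on $e(\phi)\ge1$.

\begin{lm}
\label{norm}
Up to passing to a subgroup of finite index, $G$ is isomorphic to a subgroup
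$\langle F,t\rangle$ of $A$ with the following properties. Near each end of the
line, $t$ agrees with a map that commutes with $x$ and has a fixed point. The
map at $+\infty$ is not the identity. If $e(\phi)=1$, then $t$ is the identity
on $(-\infty,0]$.
\end{lm}

\prf Conjugation by $\xi\mapsto-\xi$ interchanges the two ends. So we may
assume that the germ of $\phi^2$ at $+\infty$ has infinite order. Take a power
of $\phi^2$ whose two germs have fixed points on the circle. A germ of finite
order becomes trivial. Now multiply by an element of $F$ with suitable
translations at the two ends, so that both lifts have fixed points on the line.
Call the result $t$.

If $e(\phi)=1$, then $t$ is the identity near $-\infty$. Choose a compactly
supported $f\in F$ that agrees with $t$ on $(-\infty,0]$, and replace $t$ by
$f\iv t$. \fin

We present $G$ by adding to a finite presentation of $F$ the letter $t$ and,
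for each generator $s$ of $F$, one relation expressing $tst\iv$ in the
generators of $F$. A word without $t^{\pm1}$ is an {\em $F$-word}. If words $U$
and $V$ are equal in $G$, then $\Ar(U,V)$ denotes the area of $UV\iv$. We also
call it the {\em cost\/} of replacing $U$ by $V$. Three estimates will be used
throughout.

\begin{itemize}

\item[(A)] Trivial words of bounded length have bounded area. In particular, if
two fixed finitely generated subgroups commute, then words of lengths $l$, $m$
in their generators can be interchanged at cost $O(lm)$.

\item[(B)] If $F$-words $U$, $V$ of length $O(L)$ are equal in $F$, then
$\Ar(U,V)=O(L^2)$. This is Guba's theorem.

\item[(C)] If $U$ is an $F$-word, then $t^{\pm1}Ut^{\mp1}$ can be replaced,
letter by letter, by an $F$-word of length $O(|U|)$ at cost $O(|U|)$.

\end{itemize}

\section{Corridors}
\label{Corr}

\begin{lm}
\label{lin}
For each $s\in F$, the element $t^jst^{-j}$ has length $O(|j|+1)$ in $F$.
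\end{lm}

\prf The map $t'=sts\iv$ agrees with $t$ outside a bounded set. Choose fixed
points $\alpha<\beta$ of $t$ such that $t'=t$ outside $(\alpha,\beta)$. Take
$f\in F$ that agrees with $t$ on $[\alpha,\beta]$, and put $f'=ft\iv t'\in F$.
All four maps preserve $[\alpha,\beta]$. On this interval $f'=t'$, and outside
it $f'=f$. Therefore
$$
t^jst^{-j}=t^j(t')^{-j}s=f^j(f')^{-j}s.
$$
This gives the estimate. \fin

\begin{lm}
\label{up4}
$\delta_G(n)\preceq n^4$.
\end{lm}

\prf Let $s$ be a generator of $F$, and let $u_j$ be a shortest $F$-word for
$t^jst^{-j}$. By Lemma~\ref{lin}, (C) and (B), we can replace
$t^{\pm1}u_jt^{\mp1}$ by $u_{j\pm1}$ at cost $O(j^2+1)$. Hence
$\Ar(t^jst^{-j},u_j)=O(|j|^3+1)$.

A trivial word of length $n$ is freely equal to a product of at most $n$ words
$t^js^{\pm1}t^{-j}$ with $|j|\le n$. At cost $O(n^4)$ it therefore becomes a
trivial $F$-word of length $O(n^2)$. By (B), this word has area $O(n^4)$. \fin

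The next proof follows the commutator argument of Bridson and
Gersten~\cite{BGe}.

\begin{lm}
\label{low3}
$n^3\preceq\delta_G(n)$.
\end{lm}

\prf Choose a component $(\alpha,\beta)$ of the complement of the fixed set of
$t$, so far to the right that $t$ commutes with $x$ on $[\alpha,\infty)$. Then
$\beta-\alpha\le1$. Let $y\ne1$ be an element of $F$ supported in a compact
subinterval of $(\alpha,\beta)$. Put
$$
u=\prod_{i=1}^nx^iyx^{-i},\qquad v=x^nux^{-n}.
$$
The powers of $x$ telescope, so $u$ and $v$ are given by $F$-words of length
$O(n)$.

Near each end of $(\alpha,\beta)$, the map $t$ is affine with slope different
from $1$. So $t^jyt^{-j}$ is supported in an interval of length less than
$2^{C-|j|}$, for some constant integer $C$. It has at least two breakpoints in
that interval. For $|j|\ge C$, one of them lies outside $2^{C-|j|}\Z$ and is
therefore interior to at least $|j|-C$ standard intervals. Counting its integer
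translates, we get
\begin{equation}
\label{grow}
N(t^jut^{-j})\ge n(|j|-C),\qquad N(t^jvt^{-j})\ge n(|j|-C).
\end{equation}

The elements $t^nut^{-n}$ and $v$ have disjoint supports. So the word
$$
t^nut^{-n}\,v\,t^nu\iv t^{-n}\,v\iv
$$
is trivial, and it has length $O(n)$. Take any van Kampen diagram for it. A
$t$-corridor joins two boundary $t$-edges that have opposite orientations and
the same image in $G/F=\Z$. So the corridor that starts at the $j$th letter of
the first $t^n$ has only two possible ends. In one case it has a side that
represents $t^{n-j}u^{\pm1}t^{j-n}$. In the other it has a side that represents
$t^{-j}v^{\pm1}t^j$. By~(\ref{N}) and~(\ref{grow}), the corridor has at least
$cn(\min(j,n-j)-C)$ cells, where $c>0$ is a constant. Different $j$ give
disjoint corridors, so the area is bounded below by a positive multiple of
$n^3$ for large $n$. \fin

\section{Restricted Words}
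\label{Restr}

In Sections~\ref{Restr}--\ref{Strips} we assume that $e(\phi)=1$, and we work
on a half-line. Conjugate $G$ by the homeomorphism $\R\to(0,\infty)$ that takes
$[-i-1,-i]$ affinely onto $[2^{-i-1},2^{-i}]$ for each $i\ge0$ and equals
$\xi\mapsto\xi+1$ on $[0,\infty)$. Then $F$ becomes the group of dyadic
homeomorphisms of $[0,\infty)$ that are eventually integer translations, and
$t$ is the identity on $[0,1]$. A dyadic homeomorphism lies in $G$ if and only
if it has the form $\xi\mapsto t^j(\xi)+i$ near $\infty$, with $i,j\in\Z$.

Let $H\cong F$ be the subgroup of elements supported in $[0,1]$. Define an
embedding $\iota\colon G\to G$ as follows: $\iota(g)$ is the identity on
$[0,1]$ and equals $\xi\mapsto g(\xi-1)+1$ on $[1,\infty)$. Then $H$ commutes
with $\iota(G)$. Let $x_0\in F$ be equal to $2\xi$ on $[0,1]$ and to $\xi+1$ on
$[1,\infty)$. We have
\begin{equation}
\label{iota}
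\iota(\iota(g))=x_0\,\iota(g)\,x_0\iv .
\end{equation}
We apply $\iota$ to words by a fixed substitution that takes $F$-words to
$F$-words.

The {\em size\/} of a dyadic number $q\ge0$ with reduced denominator $2^d$ is
$\|q\|=q+d$. There is an integer $c_0$ such that every generator and its
inverse have the following properties. They move each point by at most $c_0$
and change its size by at most $c_0$. Their slopes lie in $[2^{-c_0},2^{c_0}]$.
They are rigid on all standard intervals of length at most $2^{-c_0}$.

For a dyadic $q\ge0$ we define a map $r_q\colon[q,\infty)\to[0,\infty)$. Let
$i=\lfloor q\rfloor$, and let $J_1,\dots,J_d$ be the maximal standard intervals
contained in $[q,i+1]$, listed from right to left. The map $r_q$ takes $J_k$
affinely onto $[2^{-k},2^{1-k}]$ for $k<d$, takes $J_d$ affinely onto
$[0,2^{1-d}]$, and equals $\xi\mapsto\xi-i$ on $[i+1,\infty)$. In the language
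of trees, we erase the leaves to the left of $q$. (Compare~\cite{QR}, where $F$
is shown to quasi-retract onto $F\times F$.) For $g\in G$ put
$$
g_{(q)}=r_{g(q)}\,g\,r_q\iv\in G .
$$
Then $(gh)_{(q)}=g_{(h(q))}h_{(q)}$, and $g_{(q)}\in F$ whenever $g\in F$.

\begin{lm}
\label{fin}
a) If $q\le q'$, then $r_{q'}=r_{r_q(q')}\,r_q$ on $[q',\infty)$.

b) For each $s\in G$, the set $\{\,s_{(q)}\mid q\ge0\ \mbox{dyadic}\,\}$ is
finite.
\end{lm}

\prf a) This is clear if $q'=q$ or $q'\ge i+1$. Otherwise let
$\min J_k\le q'<\max J_k$. The maximal standard intervals of $[q',i+1]$ are
$J_1,\dots,J_{k-1}$, followed by those of $[q',\max J_k]$. The map $r_q$ takes
them affinely, and in the same order, onto the maximal standard intervals of
$[r_q(q'),1]$. The formula follows.

b) For large $q$, the element $s_{(q)}$ depends only on $q$ modulo $1$. So we
may let $q$ range over a bounded set. Choose $m$ such that $s$ is rigid on all
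standard intervals of length $2^{-m}$. Apart from finitely many values, $q$ is
interior to one of finitely many such intervals $I$. We show that $s_{(q)}$
depends only on $I$.

Let $\beta=\max I$. No $J_k$ contains $\beta$ in its interior, since it would
then contain $I$. Hence $[\beta,i+1]$ is the union of $J_1,\dots,J_l$ for some
$l<d$, and these intervals depend only on $I$. So does the restriction of $r_q$
to $[\beta,\infty)$. The same holds for $s(q)$ and the standard interval
$s(I)$, with some number $l'$ in place of $l$. Thus $s_{(q)}$ is determined by
$I$ on $[2^{-l},\infty)$. Finally, $s$ takes $J_{l+1},\dots,J_d$ affinely onto
the maximal standard intervals of $[s(q),s(\beta)]$. So $s_{(q)}$ maps
$[0,2^{-l}]$ linearly onto $[0,2^{-l'}]$. \fin

Consider the finitely many elements $s_{(q)}$, where $s$ is a generator or its
inverse. Choose a word for each of them. We take $F$-words for elements of $F$,
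the empty word for $1$, and mutually inverse words for mutually inverse
elements. Let $w=s_n\cdots s_1$ be a word and let $q_k=s_k\cdots s_1(q)$. The
{\em restriction\/} $w|_q$ is obtained by replacing each letter $s_k$ with the
word chosen for $(s_k)_{(q_{k-1})}$. It represents $w_{(q)}$ and has length
$O(|w|)$.

Restriction respects free equality, and it takes a defining relator to a
trivial word of bounded length. The same is true of $\iota$. Hence there are
constants $C_1$, $C_2$ such that
\begin{equation}
\label{push}
\Ar(U|_q,V|_q)\le C_1\Ar(U,V),\qquad
\Ar(\iota(U),\iota(V))\le C_2\Ar(U,V)
\end{equation}
for all $q$ and all words $U$, $V$ that are equal in $G$.

We need three consequences of the caret estimate from~\cite{BCS}.

\begin{itemize}

\item[(D)] For each dyadic $q>0$ there is an $F$-word $R_q$ of length
$O(\|q\|)$ that agrees with $\xi\mapsto r_q(\xi)+1$ on $[q,\infty)$. In
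particular, $R_q(q)=1$ and $(R_q)_{(q)}=1$.

\item[(E)] Each dyadic $y\in(0,1)$ is taken to $1/2$ by an element of $H$ whose
length in $H$ is $O(\|y\|)$.

\item[(F)] If $g\in F$ fixes $1$, then $g=h\,\iota(f)$, where $h\in H$ and
$f\in F$ have lengths $O(|g|)$ in $H$ and in $F$, respectively.

\end{itemize}

For (D), divide $[0,q]$ into $O(\|q\|)$ standard intervals and map them onto a
subdivision of $[0,1]$ into equally many standard intervals. For (E), treat
$[0,y]$ and $[y,1]$ in the same way. In (F), diagrams of $h$ and $f$ are the
two halves of the diagram of $g$.

\section{Cutting along a Trajectory}
\label{Cut}

Let $q>0$ be dyadic. We call a word $s_n\cdots s_1$ {\em admissible at $q$\/}
if $s_{k-1}\cdots s_1(q)\le1$ whenever $s_k=t^{\pm1}$. In such a word the
letter $t$ never acts to the left of the marked point.

Let $w$ be admissible at $q$, and suppose that $|w|\le L$ and $\|q\|\le L$. Put
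$\bar q=w(q)$. The element $R_{\bar q}wR_q\iv$ fixes $1$ and agrees with
$\iota(w_{(q)})$ on $[1,\infty)$. So in $G$ we have
\begin{equation}
\label{cut}
w=R_{\bar q}\iv\,h\,\iota(w|_q)\,R_q
\end{equation}
for some $h\in H$. Deleting the letters $t^{\pm1}$ from $w$ does not change its
action on $[0,q]$. By (F), the length of $h$ in $H$ is therefore $O(L)$. We
spell $h$ by a shortest word in fixed generators of $H$, each of which is
written as an $F$-word.

\begin{lm}
\label{key}
Equality~$(\ref{cut})$ has cost $O(L^2)$.
\end{lm}

\prf Let $\Lambda(L)$ be the greatest cost of~(\ref{cut}) over the finitely
many admissible pairs $(w,q)$ with $|w|,\|q\|\le L$. Put $c=3c_0+2$. Fix an
integer $K>4c$ such that
\begin{equation}
\label{K}
(1+C_1C_2)\,K\,(2c/K)^2\le1/2 .
\end{equation}
In the rest of the proof the implied constants may depend on $K$. Let $L\ge K$,
and cut $w$ into $K$ subwords of length at most $m=\lceil L/K\rceil$. We
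proceed in three steps. \vspace{1ex}

{\em Step 1: the subwords.} Let $w'$ be one of the subwords, and suppose that
it contains $t^{\pm1}$. Let $p$ be the position of the marked point at the
start of $w'$. By admissibility, $p\le1+c_0m$. Take the standard interval
$[\alpha,p']$ of length $2^{-c_0(m+1)}$ with $\alpha<p\le p'$. All partial
products of $w'$ are rigid on it. If one of them takes $p$ into $(0,1]$, then
it takes this whole interval into $[0,1]$. So $w'$ is admissible at $p'$, and
$\|p'\|\le cm$.

Apply~(\ref{cut}) to $(w',p')$, at cost at most $\Lambda(cm)$. Do the same for
every subword that contains $t^{\pm1}$. This turns $w$ into a word
$$
U_r\,\iota(v_r)\,U_{r-1}\cdots U_1\,\iota(v_1)\,U_0,\qquad r\le K,
$$
of length $O(L)$, in which the $U_j$ are $F$-words. Since $p\le p'$ and
$R_{p'}(p')=1$, the marked point stays at some $y_j\in(0,1]$ when $\iota(v_j)$
is applied. Its size is $O(L)$. \vspace{1ex}

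{\em Step 2: collecting.} If $y_j<1$, use (E) to choose $k_j\in H$ of length
$O(L)$ with $k_j(y_j)=1/2$. By (A) and~(\ref{iota}), we can replace
$\iota(v_j)$ by
$$
(x_0k_j)\iv\,\iota(\iota(v_j))\,(x_0k_j)
$$
at cost $O(L^2)$. Note that $x_0k_j(y_j)=1$. After these replacements, the word
is freely equal to a word
$$
R_{\bar q}\iv\,E_r\,\iota(v'_r)\,E_{r-1}\cdots\iota(v'_1)\,E_0\,R_q
$$
of length $O(L)$, in which every $E_j$ is an $F$-word that fixes $1$.

By (F) and (B), replace each $E_j$ by $h_j\,\iota(f_j)$, where $h_j\in H$. By
(A), move all the $h_j$ to the left. Their product equals $h$, since both agree
with $R_{\bar q}wR_q\iv$ on $[0,1]$. Replace this product by $h$, using (B). We
obtain a word $v$ of length $O(L)$ such that the equality
\begin{equation}
\label{rough}
w=R_{\bar q}\iv\,h\,\iota(v)\,R_q
\end{equation}
has cost $B\le K\Lambda(cm)+O(L^2)$. \vspace{1ex}

{\em Step 3: replacing $v$ by $w|_q$.} Restrict both sides of~(\ref{rough}) at
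$q$. By~(\ref{push}), the resulting equality has cost at most $C_1B$. Its left
side is $w|_q$. On the right side, the restrictions of $R_q$, $h$ and
$R_{\bar q}\iv$ are trivial $F$-words of length $O(L)$, and (B) removes them.
The remaining word $\iota(v)|_1$ can be replaced by $v$ at cost $O(L)$, because
$\iota(s)_{(1)}=s$ for each letter $s$. Thus
$$
\Ar(w|_q,v)\le C_1B+O(L^2).
$$
Apply $\iota$ to this equality and substitute the result in~(\ref{rough}). We
get
$$
\Lambda(L)\le(1+C_1C_2)\,K\,\Lambda(cm)+C'L^2
$$
with a constant $C'$. Here $cm\le2cL/K<L$. By~(\ref{K}) and induction on $L$,
it follows that $\Lambda(L)\le DL^2$, where $D=\max(2C',\Lambda(K))$. \fin

\section{Strips}
\label{Strips}

Let $w=s_n\cdots s_1$ be a trivial word, and put $g_k=s_k\cdots s_1$. For
$p\ge0$ define
$$
\nu(p)=\sum_{k=0}^n\lfloor g_k(p)\rfloor .
$$
For $p<p'$, the difference $\nu(p')-\nu(p)$ measures the strip between the
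trajectories of $p$ and~$p'$.

\begin{lm}
\label{strip}
Let $0\le p<p'$ be dyadic numbers of size $O(n)$ such that
$\nu(p')-\nu(p)=O(n)$. Then $w|_p$ can be replaced by a conjugate of
$\iota(w|_{p'})$ at cost $O(n^2)$.
\end{lm}

\prf Put $y=r_p(p')$. Then $y>0$ and $\|y\|=O(n)$. After the first $k$ blocks
of $w|_p$, the point $y$ has moved to
$$
r_{g_k(p)}(g_k(p'))\le d_k+1,\qquad\mbox{where}\quad
d_k=\lfloor g_k(p')\rfloor-\lfloor g_k(p)\rfloor .
$$
Hence every letter $t^\varepsilon$ of the next block is applied when this point
is at some position $z\le d_k+O(1)$. Let $V=x_0^{-\lceil z\rceil}$, so that
$V(z)\le1$. Write
$$
t^\varepsilon=(t^\varepsilon V\iv t^{-\varepsilon})\,t^\varepsilon\,V,
$$
and use (C) to replace the bracket by an $F$-word. The cost and the increase in
length are both $O(d_k+1)$.

Do this for all letters $t^{\pm1}$ of $w|_p$. Since $\sum d_k=O(n)$, at cost
$O(n)$ we obtain a trivial word $\hat w$ of length $O(n)$ that is admissible at
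$y$. For a trivial word, the element $h$ in~(\ref{cut}) equals $1$. So
Lemma~\ref{key} replaces $\hat w$ by $R_y\iv\,\iota(\hat w|_y)\,R_y$ at cost
$O(n^2)$.

By~(\ref{push}), $\Ar(\hat w|_y,(w|_p)|_y)=O(n)$. By part a) of
Lemma~\ref{fin}, corresponding blocks of $(w|_p)|_y$ and $w|_{p'}$ represent
the same element, and they have bounded length. Hence
$\Ar(\hat w|_y,w|_{p'})=O(n)$. Applying $\iota$ completes the proof. \fin

\begin{lm}
\label{up3}
If $e(\phi)=1$, then $\delta_G(n)\preceq n^3$.
\end{lm}

\prf Choose a positive integer $P=O(n)$ such that all points $g_k(P)$ lie far
to the right. More precisely, we require that to the right of each of them the
generators of $F$ be integer translations and $t^{\pm1}$ commute with the unit
translation.

In $w|_P$, every generator of $F$ contributes the empty word. The word
contributed by a letter $s_{k+1}=t^{\pm1}$ depends only on this letter and on
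$g_k(P)$ modulo $1$. The latter depends only on the exponent sum of $t$ in
$g_k$. These exponent sums form a closed walk on $\Z$, and opposite steps along
the same edge contribute mutually inverse words. So $w|_P$ is freely trivial.

The function $\nu$ is non-decreasing and continuous from the right. It
satisfies $\nu(0)=0$ and $\nu(P)=O(n^2)$. Its jumps have height at most $n+1$
and occur at points $g_k\iv(j)$ with $j\in\Z$. Those jump points that lie in
$[0,P]$ have size $O(n)$. Let $p_i$ be the least $p$ with $\nu(p)\ge i(n+1)$.
Keep the $p_i$ that are less than $P$, and append $P$. We get a sequence
$$
0=p_0<p_1<\cdots<p_l=P,\qquad l=O(n),\qquad\nu(p_{i+1})-\nu(p_i)\le2(n+1).
$$

Lemma~\ref{strip} applies to every pair $p_i$, $p_{i+1}$, with uniform
constants. Apply $\iota$ to the equality that it provides. Then
use~(\ref{iota}) to replace $\iota(\iota(w|_{p_{i+1}}))$ by a conjugate of
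$\iota(w|_{p_{i+1}})$, at cost $O(n)$. This gives
$$
\Ar\iota(w|_{p_i})\le\Ar\iota(w|_{p_{i+1}})+O(n^2).
$$
The first term on the right has coefficient $1$, so no factor accumulates.
Since $w|_P$ is freely trivial, summation gives $\Ar\iota(w|_{p_1})=O(n^3)$.

Finally, $r_0$ is the identity, so $\Ar(w,w|_0)=O(n)$. Lemma~\ref{strip} for
$p_0$, $p_1$ now shows that $w$ has area $O(n^3)$. \fin

Lemmas~\ref{up4}, \ref{low3} and~\ref{up3} prove part b) of Theorem~\ref{main}
and the bounds in part c).

\section{Signed Areas}
\label{Sign}

We return to the whole line and construct the quartic example. Let $a$ and $b$
be the dyadic homeomorphisms that commute with $x$ and act affinely as follows:
$$
\begin{array}{ll}
a\colon&[0,\frac14]\to[-\frac18,0],\quad[\frac14,\frac38]\to[0,\frac12],\quad
[\frac38,\frac12]\to[\frac12,\frac34],\quad[\frac12,1]\to[\frac34,\frac78];\\[1.5ex]
b\colon&[0,\frac14]\to[0,\frac12],\quad[\frac14,\frac12]\to[\frac12,\frac34],\quad
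[\frac12,1]\to[\frac34,1].
\end{array}
$$
The fixed set of $a$ is $\{1/3,5/6\}+\Z$, and that of $b$ is $\Z$. Let $t\in A$
be equal to $a$ on $(-\infty,0]$ and to $b$ on $[1,\infty)$. On $[0,1]$, let it
take $[0,1/2]$ affinely onto $[-1/8,0]$ and $[1/2,1]$ affinely onto $[0,1]$.
Put $G=\langle F,t\rangle$, and include $x$ among the generators. We shall
prove that $n^4\preceq\delta_G(n)$.

The method is the familiar one of mapping a diagram to the plane and comparing
signed areas. Neither of our two coordinate functions has a Lipschitz constant
independent of $n$. However, the order of the line forces one of them to be
constant on any cell on which the other varies much.

A standard interval in $[j,j+1]$ has an {\em address}: the binary word that
records the choices of left ($0$) and right ($1$) halves leading to it from
$[j,j+1]$.

With each fixed point $\xi$ of $a$ we associate one {\em $a$-ray}, which
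consists of all standard intervals containing $\xi$. Their addresses are the
prefixes of $0101\ldots$ or of $110101\ldots$, so they do not contain $00$.
With each integer $\xi$ we associate two {\em $b$-rays}. One consists of the
standard intervals with left end $\xi$, and the other of those with right end
$\xi$. Their addresses do not contain $01$. A standard interval is
{\em $a$-marked\/} if its address ends in $00$, and {\em $b$-marked\/} if its
address ends in $01$.

\begin{lm}
\label{rays}
Let $f\in\{a,b\}$ and $g\in A$.

a) Suppose that $f^kg$ is rigid on a standard interval $I$, but $g$ is not.
Then $f^kg(I)$ belongs to an $f$-ray, and the fixed point of this ray lies in
$g(I)$.

b) For a given $f$-ray, there are at most two $f$-marked intervals that are
taken rigidly onto members of this ray by maps of the form $f^kg$.
\end{lm}

\prf a) The map $a$ is rigid on every standard interval that misses $1/3+\Z$,
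and the image of such an interval again misses $1/3+\Z$. So all positive powers
of $a$ are rigid on it. The same holds for $a\iv$ and $5/6+\Z$. It also holds
for $b$ and the intervals whose left end is not an integer, and for $b\iv$ and
the intervals whose right end is not an integer. Thus a power of $f$ can fail
to be rigid only on members of $f$-rays. Under our assumption, $f^{-k}$ is not
rigid on $f^kg(I)$. So this interval belongs to a ray. It contains the fixed
point of the ray, and hence so does $g(I)$.

b) Let $\xi$ be the fixed point of the ray. All intervals in question contain a
one-sided neighbourhood of $g\iv(\xi)$, on the same side. So they are nested.
Let $I_0$ be the largest, and let $f^{k_0}g$ take it rigidly onto a member of
the ray. Then $f^{k_0}g$ takes each of the others onto a member of the ray as
well. Hence the address of each of them is the address of $I_0$ followed by a
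subword of an address on the ray. If this subword has length at least $2$, then
the interval is not $f$-marked. \fin

Fix a large $n$, and put
$$
X_-=[-2n-1,\,-n+1],\qquad X_+=[n-1,\,2n+1].
$$
Let $g\in G$. A standard interval $I$ is {\em $a$-trivial for $g$\/} if $g$ is
rigid on $I$, or if $g(I)\subset(-\infty,-1/6]$ and some $a^kg$ is rigid on
$I$. It is {\em $b$-trivial for $g$\/} if $g$ is rigid on $I$, or if
$g(I)\subset[1,\infty)$ and some $b^kg$ is rigid on $I$.

Let $\Phi_-(g)$ be the number of $a$-marked intervals in $X_-$ that are not
$a$-trivial for $g$. Let $\Phi_+(g)$ be the number of $b$-marked intervals in
$X_+$ that are not $b$-trivial for $g$. These numbers are finite and vanish for
$g=1$. They depend only on the restrictions of $g$ to $X_-$ and $X_+$,
respectively.

\begin{lm}
\label{pot}
For each finite set $\Sigma\subset G$ there are constants $M,C>0$, independent
of $n$, such that the following hold for all $g\in G$ and $s\in\Sigma$.

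a) If $g(X_-)\subset(-\infty,-M]$, then $\Phi_-(sg)=\Phi_-(g)$. If
$g(X_+)\subset[M,\infty)$, then $\Phi_+(sg)=\Phi_+(g)$.

b) If $g(X_-)\subset(-\infty,M]$, then $|\Phi_-(sg)-\Phi_-(g)|\le C$. If
$g(X_+)\subset[-M,\infty)$, then $|\Phi_+(sg)-\Phi_+(g)|\le C$.
\end{lm}

\prf Choose $M\ge1$ so that on $(-\infty,-M]$ every $s\in\Sigma$ agrees with
some $x^ia^j$ and takes values in $(-\infty,-1/6]$. We also require that on
$[M,\infty)$ it agree with some $x^ib^j$ and take values in $[1,\infty)$. We
treat $\Phi_-$. The argument for $\Phi_+$ is symmetric.

Suppose that $g(I)\subset(-\infty,-M]$. Then $I$ is $a$-trivial for $g$ if and
only if some $a^kg$ is rigid on $I$. The same condition describes
$a$-triviality for $sg$, because $x$ commutes with $a$ and preserves rigidity.
This proves a).

For b), it remains to consider the $a$-marked intervals $I\subset X_-$ such
that $g(I)$ meets $(-M,M]$. Suppose that such an $I$ is $a$-trivial for $g$
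although $g$ is not rigid on it. Then $g(I)$ lies in $(-\infty,-1/6]$. It has
length at most $1$, being the image of a standard interval under a power of
$a$. By part a) of Lemma~\ref{rays}, the interval $I$ is associated with an
$a$-ray whose fixed point lies in $[-M-1,0]$. By part b) of that lemma, the
number of these $I$ is bounded. The same holds with $sg$ in place of $g$ and
$s(-M)$ in place of $-M$.

For all the other intervals under consideration, $a$-triviality means rigidity,
both for $g$ and for $sg$. If $g$ is rigid on $I$ and $sg$ is not, then $g(I)$
is one of the finitely many standard intervals in $[-M-1,M]$ on which $s$ is
not rigid. The opposite case is bounded in the same way, using $s\iv$. \fin

Assign to the edge from $g$ to $g'$ in the Cayley graph the number
$$
\tfrac12\bigl(\Phi_-(g)+\Phi_-(g')\bigr)\bigl(\Phi_+(g')-\Phi_+(g)\bigr).
$$
It changes sign when the edge is reversed. The sum of these numbers along a
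closed path is the signed area enclosed by the image of the path under
$(\Phi_-,\Phi_+)$. We call it the {\em weight\/} of the path. The weight of the
boundary of a van Kampen diagram is the sum of the weights of its cells.

\begin{lm}
\label{cell}
The weights of cells are bounded by a constant independent of $n$.
\end{lm}

\prf Choose $\Sigma$ so that every cell with a vertex $g$ has all its vertices
in $\Sigma g$. If $g(X_-)\subset(-\infty,-M]$ or $g(X_+)\subset[M,\infty)$,
then one of the two functions is constant on the cell, and the weight is $0$.

Otherwise $\max g(X_-)>-M$ and $\min g(X_+)<M$. Since $g(X_-)$ lies to the left
of $g(X_+)$, it follows that $g(X_+)\subset[-M,\infty)$ and
$g(X_-)\subset(-\infty,M]$. So both functions vary by at most $2C$ on the cell,
and the weight is bounded. \fin

It remains to find a short loop of large weight. Consider the words
$$
u=(x^{-n}t^{-n}x^{n})(x^{-2n}t^{n}x^{2n}),\qquad
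v=(x^{n}t^{-n}x^{-n})(x^{2n}t^{n}x^{-2n}).
$$
The two brackets of $u$ cancel on $(-\infty,-2n-1/6]$ and on $[-n+1,\infty)$.
The two brackets of $v$ cancel on $(-\infty,n-1/6]$ and on $[2n+1,\infty)$. So
$u$ is supported in $X_-$, and $v$ is supported in $X_+$. Therefore
$v\iv u\iv vu$ is a trivial word of length $O(n)$.

Its path passes through $1$, $u$, $vu$, $v$, $1$. While $u^{\pm1}$ is being
read, the image of $X_+$ stays in $[n-1,\infty)$. While $v^{\pm1}$ is being
read, the image of $X_-$ stays in $(-\infty,-n+3]$. For large $n$, part a) of
Lemma~\ref{pot} shows that $\Phi_+$ is constant on the sides of the first kind
and $\Phi_-$ is constant on the sides of the second kind. So the weight of the
loop is $\Phi_-(u)\,\Phi_+(v)$.

Let $-2n+1\le j\le-n-2$. On $[j,j+1]$ we have $u=a^{-n}b^n$. The standard
intervals in $[j,j+1]$ with addresses $0^i$, $2\le i<n$, are $a$-marked. The
map $b^n$ is not rigid on them, since it has slope $2^n$ to the right of $j$.
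If one of them is $a$-trivial for $u$, then some $a^kb^n$ is rigid on it. The
interval $b^n([j,j+1])=[j,j+1]$ contains the fixed points of only two $a$-rays.
By Lemma~\ref{rays}, at most four of our intervals are $a$-trivial. Hence
$$
\Phi_-(u)\ge(n-2)(n-6).
$$

Let $n+2\le j\le2n-2$. On $[j,j+1]$ we have $v=b^{-n}a^n$. The standard
intervals in $[j,j+1]$ with addresses $(01)^i$, $1\le i<n$, are $b$-marked. The
map $a^n$ is not rigid on them, since it has slope $4^n$ at $j+1/3$. The
interval $a^n([j,j+1])$ has length $1$, so it contains the fixed points of at
most four $b$-rays. By Lemma~\ref{rays}, at most eight of our intervals are
$b$-trivial for $v$. Hence
$$
\Phi_+(v)\ge(n-3)(n-9).
$$

By Lemma~\ref{cell}, every van Kampen diagram for $v\iv u\iv vu$ has at least
$cn^4$ cells, for some $c>0$ and all large $n$. Together with Lemma~\ref{up4},
this gives $\delta_G(n)\sim n^4$. Theorem~\ref{main} is proved. The Corollary
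follows from it and from~\cite{Al,Gu,Mi}. \vspace{2ex}

Two questions remain open. The first is to find the Dehn function for every
$\phi$ with $e(\phi)=2$. Part a) of Lemma~\ref{rays} uses a special feature of
$a$ and $b$ that fails for general elements of $T$, and we do not know whether
the answer is always $n^3$ or $n^4$. The second is to find the Dehn function of
$\Aut F$ itself. Neither the upper bound of Section~\ref{Strips} nor our lower
bounds apply to this group as they stand.

\end{document}
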